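\documentclass[12pt]{article}
\title{Levi factors and Mukai flops of nilpotent orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Exam}[Thm]{Example}

\def\C{{\mathbb C}}
\def\0{{\mathcal O}}
\def\g{{\mathfrak g}}
\def\n{{\mathfrak n}}
\def\fa{{\mathfrak a}}
\def\fs{{\mathfrak s}}
\def\ft{{\mathfrak t}}
\def\fu{{\mathfrak u}}
\def\Ad{{\mathrm{Ad}}}
\def\sgn{{\mathrm{sgn}}}

\begin{document}
\maketitle

\section{Introduction}

Let $\0$ be a nilpotent adjoint orbit in the Lie algebra $\g$ of a
connected complex simple group $G$. For each parabolic subgroup
$P \subset G$ there is a natural projective morphism
$$ \mu_P: T^*(G/P) \to \g. $$
It is called a {\em Springer resolution} of $\bar{\0}$ if it is
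birational onto $\bar{\0}$. By Fu \cite{Fu1}, these are all the
projective symplectic resolutions of $\bar{\0}$. An orbit closure may
have several of them, and we give a short proof of Namikawa's theorem on
how they are related.
\vspace{0.12cm}

{\bf Theorem 4.2}. {\em Let $Y$ and $Y'$ be Springer resolutions of
$\bar{\0}$. There are Springer resolutions $Y = Y_1, Y_2, \dots, Y_m = Y'$
and diagrams $Y_i \to X_i \leftarrow Y_{i+1}$ over $\bar{\0}$, each a
locally trivial family of Mukai flops, whose composite is the birational
map $Y \dashrightarrow Y'$. If $\g$ is classical, all these flops have
type A or type D.}
\vspace{0.12cm}

The classical case is \cite[Theorem 4.4]{Na1}. It is proved there from
Hesselink's classification of polarizations and his formula for the
degree of $\mu_P$ \cite{He}. In \cite{Na2} Namikawa treated all simple
$\g$ by Mori theory, after deciding case by case which Springer
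resolutions with $P$ maximal are small. His proof in \cite{Na3} runs a
sequence of flops on a deformation, and again has to tell small
contractions from divisorial ones. Fu \cite{Fu2} avoided Mori theory by
starting from Hirai's list of relations between polarizations and
following the degrees type by type.

We use neither Mori theory, nor a classification of orbits or
polarizations, nor a degree formula. Apart from textbook Lie theory, the
only tool is the Grauert--Riemenschneider vanishing theorem. The point is
that a Levi factor $L$ of $P$ can be read off from the variety that
$\mu_P$ resolves. The functions on the normalization of $\bar{\0}$ form
the $G$-module $\C[G/L]$. This module determines the sum $2\rho_L$ of the
positive roots of $L$, and $2\rho_L$ determines $L$, both up to conjugacy
(\S 2). Two parabolic subgroups with a common Levi factor are joined by a
chain of elementary moves, and each move is an isomorphism or a family of
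Mukai flops (\S 4).

The ingredients are known, and our contribution is to combine them into a
proof of the theorem; we include their proofs. Lemma 2.1 goes back to
Borho--Kraft \cite{B-K} and McGovern \cite{McG}. The extraction of
$2\rho_L$ in Lemma 2.2 is familiar from the study of dimension data
\cite{L-P}, \cite{Yu}. It also occurs, along with the meaning of
$2\rho_L$ in the dual Lie algebra, in work on the Lusztig--Vogan
bijection \cite{C-O}, \cite[\S 3]{A-S}. Lemma 2.3 joins standard
arguments of Mal'cev and of Bala--Carter (cf.\ \cite[3.4, 8.1]{C-M}). The
elementary moves are the {\em twists} of \cite{Na3}, and their local
structure appears in \cite[Lemma 4.3]{Na1} and \cite[\S 5]{Fu2}. The
conjugacy of the Levi factors, which we prove first, is derived from
Hesselink's classification in \cite[Lemma 5.4]{Na1}, and is a consequence
of the main theorems of \cite{Na2} and \cite{Fu2}. It is also a special
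case of a theorem of Losev \cite[Theorem 4.4]{Lo}, which rests on the
theory of Poisson deformations.

The same lemmas give the other result of \cite{Na1}, the deformation
conjecture of \cite{F-N} for nilpotent orbits. This is explained in \S 5,
which is not needed for Theorem 4.2.
\vspace{0.15cm}

{\bf Notation and Convention}. We fix a maximal torus $T \subset G$ with
Lie algebra $\ft$, root system $\Phi$ and Weyl group $W$, and a
$W$-invariant Euclidean norm on the real span of $\Phi$. Parabolic
subgroups and their Levi factors are taken to contain $T$. For a Levi
factor $L$ we write $\Phi_L$ for its roots, $W_L$ for its Weyl group, and
$2\rho_L$ for the sum of a system of positive roots in $\Phi_L$. The
orbit $W \cdot 2\rho_L$ does not depend on the system chosen. The ring of
regular functions on $X$ is $\C[X]$, and $\tilde{\0}$ is the
normalization of $\bar{\0}$. For a $P$-module $F$, we abbreviate to
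$H^i(F)$ the cohomology of the vector bundle $G \times_P F$ on $G/P$.

\section{Nilpotent orbits and Levi factors}

Let $P = LN$ be a Levi decomposition of a parabolic subgroup and put
$\n = \n_P := \mathrm{Lie}(N)$. The Springer map is
$$ \mu_P: Y_P := T^*(G/P) = G \times_P \n \to \g, \qquad
[g,x] \mapsto \Ad_g(x). $$
It is projective because $Y_P$ is closed in $G/P \times \g$. Conjugate
parabolic subgroups give varieties $Y_P$ that are isomorphic over $\g$,
and we identify these.

The Grauert--Riemenschneider theorem \cite[Theorem 4.3.9]{La} states that
$R^if_*\omega_Y = 0$ for $i > 0$ whenever $f: Y \to X$ is a projective
birational morphism of complex varieties with $Y$ smooth.

\begin{Lem}
If $\mu_P$ is a resolution of $\bar{\0}$, then
$\C[\tilde{\0}] \cong \C[G/L]$ as $G$-modules. Hence
$$ \dim V^L = \dim\, (V \otimes \C[\tilde{\0}])^G $$
for every finite dimensional $G$-module $V$.
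\end{Lem}

{\em Proof}. Since $\mu_P$ is proper and birational,
$$ \C[\tilde{\0}] = \C[Y_P] = \bigoplus_{d \geq 0} H^0(S^d\n^*). $$
A cotangent bundle has trivial canonical bundle and $\bar{\0}$ is affine.
So the vanishing theorem gives
$\bigoplus_d H^1(S^d\n^*) = H^1(Y_P, \0_{Y_P}) = 0$.

Choose $z \in \ft$ such that the roots vanishing at $z$ are exactly those
of $L$. The orbit $N \cdot z$ lies in $z + \n$. It is open there because
$\mathrm{ad}\, z$ is invertible on $\n$, and closed because $N$ is
unipotent. The stabilizer of $z$ in $N$ is finite, hence trivial, and $L$
fixes $z$. Thus $z + \n \cong P/L$ and
$$ G \times_P (z + \n) \cong G/L. $$
Let $F_d$ be the $P$-module of polynomials of degree $\leq d$ on the
affine space $z + \n$. Then $\C[G/L] = \bigcup_d H^0(F_d)$ and
$F_d/F_{d-1} = S^d\n^*$. By induction on $d$ we get $H^1(F_d) = 0$, so
the sequences
\begin{equation}\label{seq}
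0 \to H^0(F_{d-1}) \to H^0(F_d) \to H^0(S^d\n^*) \to 0
\end{equation}
are exact. They split as sequences of $G$-modules, which proves the first
assertion. The second is Frobenius reciprocity. \hfill Q.E.D.

\begin{Lem}
The numbers $\dim V^L$, where $V$ runs over the finite dimensional
$G$-modules, determine the orbit $W \cdot 2\rho_L$.
\end{Lem}

{\em Proof}. For a virtual character $\chi = \sum m(\lambda)e^{\lambda}$
of $G$ put
$$ d_L(\chi) := \sum_{w \in W_L} \sgn(w)\, m(\rho_L - w\rho_L). $$
This is the coefficient of $e^{\rho_L}$ in
$\chi \cdot \sum_{w \in W_L} \sgn(w)e^{w\rho_L}$. By Weyl's character
formula for $L$, it equals $\dim V^L$ when $\chi$ is the character of
$V$. So the given numbers determine the linear form $d_L$. In particular
they determine its value on the virtual character
$\chi_{\Omega} := \sum_{\lambda \in \Omega} e^{\lambda}$, for every
$W$-orbit $\Omega$ of characters of $T$.

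We have $|\rho_L - w\rho_L| \leq |2\rho_L|$, with equality exactly when
$w\rho_L = -\rho_L$, that is, when $w$ is the longest element of $W_L$.
Hence $d_L(\chi_{\Omega}) = \pm 1$ for $\Omega = W \cdot 2\rho_L$, and
every other orbit with $d_L(\chi_{\Omega}) \neq 0$ consists of strictly
shorter vectors. This characterizes $W \cdot 2\rho_L$. \hfill Q.E.D.

\begin{Lem}
If $L$ and $L'$ are Levi factors of parabolic subgroups and
$W \cdot 2\rho_L = W \cdot 2\rho_{L'}$, then $L$ and $L'$ are conjugate
under $W$.
\end{Lem}

{\em Proof}. We may assume that $2\rho_L = 2\rho_{L'} =: h$. Let
$\g^{\vee}$ be the simple Lie algebra with Cartan subalgebra $\ft^*$
whose roots are the coroots $\alpha^{\vee}$, $\alpha \in \Phi$, and let
$G^{\vee}$ be its adjoint group. Let $I$ be the set of simple roots of
$L$, and write $h = \sum_{\alpha \in I} c_{\alpha}\alpha$. For
$\alpha \in I$ choose root vectors $e_{\alpha}, f_{\alpha} \in \g^{\vee}$
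for $\alpha^{\vee}, -\alpha^{\vee}$ with
$[e_{\alpha}, f_{\alpha}] = \alpha$. Since
$\langle h, \alpha^{\vee} \rangle = 2$ for $\alpha \in I$, the elements
$$ e := \sum_{\alpha \in I} e_{\alpha}, \qquad h, \qquad
f := \sum_{\alpha \in I} c_{\alpha}f_{\alpha} $$
satisfy the relations of $\mathfrak{sl}(2)$. Therefore
$[\g^{\vee}_0, e] = \g^{\vee}_2$, where $\g^{\vee}_j$ is the
$j$-eigenspace of $\mathrm{ad}\, h$. This says that the orbit of $e$
under the centralizer of $h$ is open in $\g^{\vee}_2$. The same holds for
the element $e'$ built from $L'$. Two open orbits in a vector space meet,
so the pairs $(h,e)$ and $(h,e')$ are $G^{\vee}$-conjugate.

Let $\fa \subset \ft^*$ be the common kernel of the $\alpha^{\vee}$,
$\alpha \in I$, and define $\fa'$ likewise for $L'$. A coroot
$\beta^{\vee}$ vanishes on $\fa$ if and only if $\beta \in \Phi_L$, and
in that case $\langle h, \beta^{\vee} \rangle \neq 0$. So an element of
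$\g^{\vee}$ that commutes with $\fa$ and $h$ lies in $\ft^*$. If it also
commutes with $e$, it lies in $\fa$. Hence $\fa$ is the Lie algebra of a
maximal torus of the stabilizer of $(h,e)$, and similarly for $\fa'$ and
$(h,e')$. By the conjugacy of maximal tori, $\Ad_g(\fa) = \fa'$ for some
$g \in G^{\vee}$. Both $\ft^*$ and $\Ad_g(\ft^*)$ are Cartan subalgebras
of the centralizer of $\fa'$, so we can choose $g$ to normalize $\ft^*$.
Then $w\fa = \fa'$ for some $w \in W$, and $w\Phi_L = \Phi_{L'}$.
\hfill Q.E.D.

\begin{Prop}
If $\mu_P$ and $\mu_{P'}$ are resolutions of the same $\bar{\0}$, then
the Levi factors $L$ of $P$ and $L'$ of $P'$ are conjugate under $W$.
\end{Prop}

{\em Proof}. Lemma 2.1 gives $\dim V^L = \dim V^{L'}$ for all $V$. Apply
Lemmas 2.2 and 2.3. \hfill Q.E.D.

\section{Mukai flops}

We recall the definitions of \cite{Na1} and \cite{Na2}. A Mukai flop is a
diagram formed by the Springer maps of two maximal parabolic subgroups,
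and it may be read in either direction. We name a maximal parabolic
subgroup by the simple root that its Levi factor omits, numbered as in
\cite{Bo}.
\vspace{0.12cm}

{\bf Type A}. Take $\alpha_k$ and $\alpha_{n-k}$ in $\mathfrak{sl}(n)$,
where $2k < n$. The diagram is
$$ T^*G(k,n) \to \bar{\0}_{[2^k,1^{n-2k}]} \leftarrow T^*G(n-k,n). $$
On either side a point is a pair $(E,x)$ with
$\mathrm{Im}\, x \subset E \subset \mathrm{Ker}\, x$. Both maps have
image $\{x;\ x^2 = 0,\ \mathrm{rank}\, x \leq k\}$. Both are birational,
since for $x$ of rank $k$ we must have $E = \mathrm{Im}\, x$ on the left
and $E = \mathrm{Ker}\, x$ on the right.
\vspace{0.12cm}

{\bf Type D}. Take $\alpha_{k-1}$ and $\alpha_k$ in $\mathfrak{so}(2k)$,
where $k \geq 3$ is odd. The diagram is
$$ T^*G^+_{iso}(k,2k) \to \bar{\0}_{[2^{k-1},1^2]} \leftarrow
T^*G^-_{iso}(k,2k). $$
A point is a pair $(E,x)$, where $E$ is a maximal isotropic subspace in
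the given family, $x \in \mathfrak{so}(2k)$ and
$\mathrm{Im}\, x \subset E$. If $x^2 = 0$, then $\mathrm{Im}\, x$ is
isotropic of even dimension, so of dimension $\leq k-1$. It lies in a
member of each family, and in exactly one of each when
$\mathrm{rank}\, x = k-1$. Thus both maps are birational onto
$\{x;\ x^2 = 0\}$.
\vspace{0.12cm}

{\bf Type $E_6$}. Take $\alpha_1$ and $\alpha_6$, or $\alpha_3$ and
$\alpha_5$, in $E_6$. In each pair the two Springer maps resolve the same
orbit closure \cite[\S 3]{Na2}. These two diagrams play no role when $\g$
is classical.

\begin{Def}
A diagram $Y \to X \leftarrow Y'$ is a {\em locally trivial family of
Mukai flops} if $X$ is covered by open sets over each of which the
diagram is isomorphic to the product of a Mukai flop with a polydisc.
\end{Def}

We shall in fact obtain Zariski open sets, with an affine space in place
of the polydisc.

\section{Springer resolutions of nilpotent orbits}

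Let $P$ be a parabolic subgroup with Levi factor $L$. Choose a base
$\Delta$ of $\Phi$ for which $P$ is standard, put
$I := \Delta \cap \Phi_L$, and let $\alpha \in \Delta - I$. Let $Q = MU$
be the standard parabolic subgroup whose Levi factor $M$ has simple roots
$I \cup \{\alpha\}$, and put $\fu := \mathrm{Lie}(U)$. Then
$R := P \cap M$ is a maximal parabolic subgroup of $M$, and $P = RU$. Let
$R^- \subset M$ be the opposite of $R$. The {\em twist} of $P$ at
$\alpha$ is
$$ P^{\alpha} := R^-U. $$
It is again a parabolic subgroup with Levi factor $L$. Its roots are
obtained from those of $P$ by changing the sign of the positive roots in
$\Phi_M - \Phi_L$.

\begin{Lem}
Suppose that $\mu_P$ is a resolution of $\bar{\0}$. Then so is
$\mu_{P^{\alpha}}$. Moreover, either $P^{\alpha}$ is conjugate to $P$, or
there is a locally trivial family of Mukai flops
$Y_P \to X \leftarrow Y_{P^{\alpha}}$ over $\bar{\0}$. For classical $\g$
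its type is A or D.
\end{Lem}

{\em Proof}. The longest element $w_0$ of $W_M$ conjugates $R^-$ to the
standard maximal parabolic subgroup of $M$ that omits $-w_0\alpha$. If
$-w_0\alpha = \alpha$, it conjugates $P^{\alpha}$ to $P$, and we are
done.

Assume that $-w_0\alpha \neq \alpha$, and let $\fs$ be the simple ideal
of $\mathrm{Lie}(M)$ of which $\alpha$ is a root. The action of $-w_0$ on
a connected Dynkin diagram is trivial except for $A_n$ $(n \geq 2)$,
$D_k$ ($k$ odd) and $E_6$, where it is the nontrivial symmetry
\cite[Planches]{Bo}. So $\alpha$ and $-w_0\alpha$ form one of the pairs
of \S 3 for $\fs$. If $\g$ is classical, its diagram contains no $E_6$.
The center and the other simple factors of $M$ lie in both $R$ and $R^-$.
Hence the Springer maps of $R$ and $R^-$ in $M$ form a Mukai flop
\begin{equation}\label{flop}
M \times_R \n_R \to C \leftarrow M \times_{R^-} \n_{R^-},
\end{equation}
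where $C \subset \fs$ is their common image.

The closed subset $C + \fu \cong C \times \fu$ of $\mathrm{Lie}(Q)$ is
$Q$-stable. It contains $\n_P = \n_R \oplus \fu$ and
$\n_{P^{\alpha}} = \n_{R^-} \oplus \fu$. These inclusions define a
diagram
\begin{equation}\label{family}
Y_P \to X := G \times_Q (C + \fu) \leftarrow Y_{P^{\alpha}}
\end{equation}
of $G$-varieties, compatible with the natural maps to $\g$ and to $G/Q$.
The fiber of $Y_P$ over the base point of $G/Q$ is
$$ Q \times_P \n_P = M \times_R (\n_R \oplus \fu) \cong
(M \times_R \n_R) \times \fu, $$
where the isomorphism is $[m, a + b] \mapsto ([m,a], \Ad_m(b))$. The same
formula applies to $P^{\alpha}$ and $R^-$. Thus the fiber of
(\ref{family}) is the product of (\ref{flop}) with $\fu$. The bundle
$G \to G/Q$ is trivial over the translates of the big cell, which are
affine spaces covering $G/Q$. Over each of them (\ref{family}) is
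therefore the product of (\ref{flop}) with an affine space.

In particular both maps in (\ref{family}) are surjective and birational.
Since $Y_P \to \g$ is birational onto $\bar{\0}$, so is $X \to \g$, and
then so is $Y_{P^{\alpha}} \to \g$. \hfill Q.E.D.

\begin{Thm}
Let $Y$ and $Y'$ be Springer resolutions of $\bar{\0}$. There are
Springer resolutions $Y = Y_1, Y_2, \dots, Y_m = Y'$ and diagrams
$Y_i \to X_i \leftarrow Y_{i+1}$ over $\bar{\0}$, each a locally trivial
family of Mukai flops, whose composite is the birational map
$Y \dashrightarrow Y'$. If $\g$ is classical, all these flops have type A
or type D.
\end{Thm}

{\em Proof}. Write $Y = Y_P$ and $Y' = Y_{P'}$. By Proposition 2.4 we may
assume that $P$ and $P'$ have the same Levi factor $L$. Choose
$v \in \ft$, real on all roots, such that the roots of $P'$ are the
$\beta$ with $\beta(v) \geq 0$. The roots of $L$ are then those with
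$\beta(v) = 0$. We use induction on the number of roots of $P$ that are
negative on $v$.

If there are none, then $P \subset P'$, and $P = P'$ because the Levi
factors agree. Otherwise, with $\Delta$ and $I$ as above, some
$\alpha \in \Delta - I$ has $\alpha(v) < 0$. A positive root in
$\Phi_M - \Phi_L$ is a positive multiple of $\alpha$ plus a combination
of elements of $I$, so it is negative on $v$. Hence $P^{\alpha}$ has
fewer roots negative on $v$ than $P$ has. By Lemma 4.1, $Y_{P^{\alpha}}$
is a Springer resolution of $\bar{\0}$, and it is either identified with
$Y_P$ or joined to it by a diagram of the required kind. By induction
$Y_{P^{\alpha}}$ is joined to $Y_{P'}$. All the maps are over $\bar{\0}$,
so their composite is $\mu_{P'}^{-1} \circ \mu_P$. \hfill Q.E.D.

\begin{Exam}
Let $P_{ij} \subset SO(10)$ be the standard parabolic subgroup omitting
$\alpha_i$ and $\alpha_j$. The group $P_{35}$ gives a resolution of
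$\bar{\0}_{[4^2,1^2]}$. Its twist at $\alpha_5$ has $\fs$ of type $A_1$
and gives the same resolution. Its twist at $\alpha_3$ has $\fs$ of type
$A_4$ and is conjugate to $P_{25}$. Continuing, we obtain
$$ Y_{P_{35}} \dashrightarrow Y_{P_{25}} \dashrightarrow Y_{P_{24}}
\dashrightarrow Y_{P_{34}}, $$
with $\fs$ of type $A_4$, $D_3 = A_3$ and $A_4$ in turn. No twist leads
out of this list, so it contains every Springer resolution of
$\bar{\0}_{[4^2,1^2]}$. This agrees with \cite[Example 4.7]{Na1}.
\end{Exam}

\section{Deformations of Springer resolutions}

The following is \cite[Theorem 5.9]{Na1} when $\g$ is classical. As in
that paper, the family comes from the construction of Borho and Kraft
\cite{B-K}.

\begin{Thm}
Let $Y_1$ and $Y_2$ be Springer resolutions of $\bar{\0}$. There are
varieties $\mathcal{Y}_1$, $\mathcal{Y}_2$, $\mathcal{Z}$, flat over the
affine line, and projective morphisms $\mathcal{Y}_i \to \mathcal{Z}$
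over it, which restrict to $Y_i \to \tilde{\0}$ over $0$ and to
isomorphisms over every $t \neq 0$.
\end{Thm}

{\em Proof}. By Proposition 2.4 we can write $Y_i = Y_{P_i}$, where $P_1$
and $P_2$ have the same Levi factor $L$. Take $z$ as in the proof of
Lemma 2.1; its centralizer in $G$ is $L$. Put
$\mathcal{Y}_i := G \times_{P_i} (\C z \oplus \n_{P_i})$. The coefficient
of $z$ is a smooth morphism $t: \mathcal{Y}_i \to \C$ with zero fiber
$Y_i$. The map
$$ \mathcal{Y}_i \to \g \times \C, \qquad
[g,x] \mapsto (\Ad_g(x), t(x)) $$
is projective. Since $G \times_{P_i} (z + \n_{P_i}) \cong G/L \cong
G \cdot z$, over $t \neq 0$ it is an isomorphism onto the smooth variety
$\{(ty,t);\ y \in G \cdot z,\ t \neq 0\}$. Let $\mathcal{Z}$ be the
normalization of the closure of this variety. It does not depend on $i$,
and it is flat over the line because it is integral and dominates the
line. We obtain projective morphisms $\mathcal{Y}_i \to \mathcal{Z}$ that
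are isomorphisms over $t \neq 0$. In particular
$\C[\mathcal{Z}] = \C[\mathcal{Y}_i]$.

Homogenization identifies the module $F_d$ of Lemma 2.1 with
$S^d(\C z \oplus \n_{P_i})^*$. So
$\C[\mathcal{Y}_i] = \bigoplus_d H^0(F_d)$, and multiplication by $t$ is
induced by the inclusions $F_{d-1} \subset F_d$. Now (\ref{seq}) gives
$\C[\mathcal{Z}]/(t) = \C[Y_i] = \C[\tilde{\0}]$. This identifies the
zero fiber of $\mathcal{Z}$ with $\tilde{\0}$. The identification is over
$\bar{\0}$, hence the same for $i = 1$ and $i = 2$. \hfill Q.E.D.

\end{document}
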